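\documentclass{scrartcl}
\KOMAoptions{paper=letter}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Equilibrium Theorem for Donors with Leontief Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several donors divide their money among charities, and each of them wants to
maximize a weighted minimum of the amounts that the charities receive. Brandt,
Greger, Segal-Halevi, and Suksompong proved that this game has exactly one
equilibrium distribution and that this distribution maximizes Nash welfare. We
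give a self-contained proof of about one page. It rests on the observation that
the inequality which certifies the optimality of an equilibrium also shows that
an equilibrium exists. No fixed-point theorem, duality theorem, first-order
condition, or flow argument is needed. The same inequality yields a short proof
that best-response dynamics converge whenever every donor moves infinitely often.
\end{abstract}

\section{Introduction}

A donor who cares about several causes will direct her money to those that other
donors neglect. When all donors reason in this way, they are playing a game, and
one would like to know whether it has a stable outcome and how good that outcome
is. \citet{BGSS} answered both questions for Leontief preferences: an equilibrium
exists, all equilibria give the same amount to each charity, and these amounts
maximize Nash welfare. A small instance shows why stability and welfare are
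related.

\begin{example}\label{ex:intro}
Two donors have the following values for charities $a$, $b$, and $c$.
\[
\begin{array}{cccc@{\hskip 2em}c}
\toprule
 & a & b & c & \text{contribution}\\
\midrule
\text{Donor 1} & 2 & 1 & 0 & 3\\
\text{Donor 2} & 0 & 1 & 1 & 1\\
\bottomrule
\end{array}
\]
A distribution $\gamma$ of the four units of money has Nash welfare
\[
W(\gamma)=\min\{\gamma(a)/2,\gamma(b)\}^3\cdot\min\{\gamma(b),\gamma(c)\}.
\]
To bound $W$ from above, replace one minimum per unit of money by the term of the
charity to which that unit is given.
\begin{itemize}
\item The donations $(2,1,0)$ and $(0,1,0)$ give
$W(\gamma)\le(\gamma(a)/2)^2\,\gamma(b)^2$. This bound peaks at $(2,2,0)$, the
sum of the donations, where its value is $4$.
\item Donor~2 is better off donating $(0,0,1)$. The bound then becomes
$W(\gamma)\le(\gamma(a)/2)^2\,\gamma(b)\,\gamma(c)$. It again peaks at the sum of
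the donations, now $(2,1,1)$, but the peak has dropped to $1$.
\item The donors are now in equilibrium, and the bound is tight at its peak:
$W(2,1,1)=1$. Thus, $(2,1,1)$ maximizes Nash welfare.
\end{itemize}
\end{example}

Our proof of the theorem (Theorem~\ref{thm:main}) follows this example. Donations
define an upper bound on Nash welfare, whose only peak is the sum of the
donations. In equilibrium, the bound is tight at the peak, which gives optimality
and uniqueness. Moreover, donations with the lowest possible peak are in
equilibrium, which gives existence. The only tools are the inequality
$z\le e^{z-1}$ and the fact that continuous functions attain their extrema on
compact sets.

As a by-product, we obtain a short proof that best-response dynamics converge
(Theorem~\ref{thm:dynamics}). For general valuations, \citet{BGSS} assume a
uniform bound on the time between two moves of a donor. Our argument does not
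need one.

Section~\ref{sec:related} reviews the known proofs, and Section~\ref{sec:model}
fixes notation. Sections~\ref{sec:eq} and~\ref{sec:dynamics} present the two
theorems, and Section~\ref{sec:discussion} compares the arguments. Complete
proofs are in the Appendix; they use none of the results cited below.

\section{Related work}\label{sec:related}

\subsection{Donor coordination}

The proof by \citet[Theorem~1]{BGSS} relies on eight lemmas. Most of the effort
goes into showing that a maximizer of Nash welfare is an equilibrium
distribution. The authors characterize efficient distributions, cancel cycles in
a directed graph on the donors, and estimate the effect of shifting money between
two sets of charities. They obtain the converse from Gibbs' inequality and
uniqueness from strict concavity. They also point out alternatives: existence
follows from the KKT conditions or from the fixed-point-based theorems of
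\citet{Debreu} and \citet{Rosen}, and uniqueness follows from a monotonicity
argument.

Two of our ingredients are taken from that paper. The upper bound on Nash welfare
is, up to a logarithm, the one in their proof of the converse, and our optimality
argument is theirs with the strict inequality retained. The height of the peak is
$e^{-\Phi}$, where $\Phi$ is the potential with which they study dynamics. They
show that best responses increase $\Phi$ by splitting a response into transfers
between two charities and estimating the effect of each transfer. Our
contribution is to read this monotonicity, and hence existence, directly off the
optimality argument.

\subsection{Fisher markets}

\citet{TZ} establish a duality between markets for public and private goods that
pairs Leontief utilities with linear ones. Under this duality, the equilibrium
distribution is the equilibrium price vector of a linear Fisher market. The
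theorem can therefore also be derived from the optimality conditions of the convex
program of \citet{EG} or that of \citet{Shmyrev}. Tao and Zheng note that $\Phi$
is the objective of a Shmyrev program. The two programs are linked by convex
duality \citep{Cole}, and our upper bound can be viewed as the saddle function
behind this link.

\subsection{Potentials and dynamics}

\citet{KLN} associate with a linear Fisher market a game that has Shmyrev's
objective as an exact potential. They identify its equilibria with the market
equilibria and prove that prices converge under best responses. A recent preprint
uses a potential to study best responses of donors in continuous
time.\footnote{\emph{Continuous Best-Response Dynamics in Concave Games},
arXiv:2612.39751, 2026.} Proving monotonicity by changing the two arguments of an
auxiliary function one at a time is familiar from the EM algorithm \citep{DLR}.
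In Theorem~\ref{thm:dynamics}, we also borrow a standard device for iterations in
arbitrary order \citep[see, e.g.,][]{EKN}: wait for the first update that does
not fix a given accumulation point.

\section{The model}\label{sec:model}

We use the model of \citet{BGSS}. There are a finite set $N$ of \emph{agents} and
a finite set $A$ of \emph{charities}. Agent $i$ has a \emph{contribution}
$C_i\ge0$ and a value $v_{i,x}\ge0$ for each charity $x$, where
$A_i\coloneqq\{x\in A: v_{i,x}>0\}$ is nonempty. These data form a
\emph{profile}.

A \emph{distribution} is a vector $\gamma\in\mathbb{R}_{\ge0}^A$ whose entries
sum to $\sum_{i\in N}C_i$. Agent $i$'s \emph{Leontief utility} and the
\emph{Nash welfare} of $\gamma$ are
\[
u_i(\gamma)\coloneqq\min_{x\in A_i}\frac{\gamma(x)}{v_{i,x}}
\qquad\text{and}\qquad
W(\gamma)\coloneqq\prod_{i\in N}u_i(\gamma)^{C_i}.
\]
Throughout, $0^0=1$. Maximizing $W$ is the same as maximizing
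$\sum_i C_i\log u_i$ with $0\log0=0$.

A \emph{strategy} of agent $i$ is a vector $s_i\in\mathbb{R}_{\ge0}^A$ whose
entries sum to $C_i$. A vector of strategies $s=(s_i)_{i\in N}$ results in the
distribution $\delta_s\coloneqq\sum_{i\in N}s_i$.

\begin{definition}[Equilibrium distribution]
Agent $i$ \emph{best-responds} in $s$ if
$u_i(\delta_s)\ge u_i(\delta_s-s_i+s_i')$ for each of her strategies $s_i'$. If
all agents best-respond in $s$, then $s$ is an \emph{equilibrium} and $\delta_s$
is an \emph{equilibrium distribution}.
\end{definition}

Whatever the others do, an agent has a best response, since her utility is
continuous and her set of strategies is compact.

\section{Equilibrium distributions}\label{sec:eq}

We first define the bound from Example~\ref{ex:intro} and state two of its
properties. The proofs for this section are in Appendix~\ref{app:eq}.

\subsection{An upper bound on Nash welfare}

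Call a strategy $s_i$ \emph{admissible} if it vanishes outside $A_i$, and let $S$
be the set of vectors of admissible strategies. This set is nonempty and compact.
For admissible strategies and any distribution $\gamma$, which need not be their
sum, let
\[
U_i(s_i,\gamma)\coloneqq\prod_{x\in A_i}
\left(\frac{\gamma(x)}{v_{i,x}}\right)^{s_i(x)}
\qquad\text{and}\qquad
F(s,\gamma)\coloneqq\prod_{i\in N}U_i(s_i,\gamma).
\]
Thus, $F$ arises from $W$ by replacing each agent's minimum with a geometric
mean, weighted by her own donations. This can only increase her factor, and a
best response makes the factor exact.

\begin{restatable}{lemma}{lembound}\label{lem:bound}
If $s_i$ is admissible, then $U_i(s_i,\gamma)\ge u_i(\gamma)^{C_i}$ for every
distribution $\gamma$. If agent $i$ best-responds in $s$, then $s_i$ is
admissible and $U_i(s_i,\delta_s)=u_i(\delta_s)^{C_i}$.
\end{restatable}

The second property is Gibbs' inequality. It locates the peak of the bound.

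\begin{restatable}{lemma}{lempeak}\label{lem:peak}
For every $s\in S$ and every distribution $\gamma\ne\delta_s$, we have
$F(s,\gamma)<F(s,\delta_s)$.
\end{restatable}

\subsection{Existence, uniqueness, and optimality}

The theorem follows by applying Lemma~\ref{lem:peak} twice. For existence, $s$
minimizes the height of the peak,
\[
\Psi(s)\coloneqq F(s,\delta_s),
\]
and $\gamma$ is the distribution reached after one agent deviates to a best
response. For uniqueness and optimality, $s$ is an equilibrium and $\gamma$ is
arbitrary.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Each profile has exactly one equilibrium distribution, and it is the unique
maximizer of Nash welfare.
\end{restatable}

\section{Best-response dynamics}\label{sec:dynamics}

Starting from any vector of strategies $s^0$, let the agents move one at a time.
In round $t$, agent $i_t$ replaces her strategy in $s^t$ with a best response,
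which gives $s^{t+1}$. The redistribution dynamics of \citet[Theorem~3]{BGSS}
start with no money spent, but are of this form once every agent has moved.

The comparison that proves existence works equally well when several agents
change their strategies.

\begin{restatable}{lemma}{lemcompare}\label{lem:compare}
Let $r,s\in S$, and suppose that every agent $i$ with $r_i\ne s_i$ best-responds
in $r$. Then $\Psi(r)\le\Psi(s)$, and equality implies $\delta_r=\delta_s$.
\end{restatable}

This lets us compare two accumulation points of the dynamics regardless of how
many rounds it takes to pass from one to the other. Both proofs for this section
are in Appendix~\ref{app:dynamics}.

\begin{restatable}{theorem}{thmdynamics}\label{thm:dynamics}
If every agent moves infinitely often, then $\delta_{s^t}$ converges to the
equilibrium distribution.
\end{restatable}

\section{Discussion}\label{sec:discussion}

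The shortest elementary proof of Theorem~\ref{thm:main} that we can assemble from
earlier work has three steps. First, maximize the objective of Eisenberg and Gale
or that of Shmyrev, and show by differentiation or by a transfer estimate that
the maximizer yields donations in which each agent $i$ funds only charities $x$
minimizing $\delta_s(x)/v_{i,x}$. Second, show that such donations form an
equilibrium of the game. Third, bound Nash welfare to obtain optimality and
uniqueness. Lemmas~\ref{lem:bound} and~\ref{lem:peak} are what the third step
uses anyway. Our proof replaces the other two steps with compactness and the
single line~\eqref{eq:existence}, which applies the same two lemmas again. Zero
values, zero contributions, and unfunded charities need no separate cases.

The argument does use the fact that $\gamma(x)/v_{i,x}$ is a function of
$\gamma(x)$ common to all agents, multiplied by a constant. \citet{BGSS} also
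consider utilities $\min_{x\in A_i}f_{i,x}(\gamma(x))$ with arbitrary continuous
and strictly increasing $f_{i,x}$. For these, existence and uniqueness persist,
but the link to Nash welfare is lost and our proof does not apply.

\appendix
\newpage
\section*{APPENDIX}

\section{Proofs for Section~\ref{sec:eq}}\label{app:eq}

\lembound*

\begin{proof}
Each base in $U_i(s_i,\gamma)$ is at least $u_i(\gamma)$, and the exponents sum
to $C_i$. This proves the inequality.

Now let $i$ best-respond in $s$, write $u\coloneqq u_i(\delta_s)$, and let
$s_i(x)>0$. If $\delta_s(x)>v_{i,x}u$, then $i$ can withdraw a small amount from
$x$ and spread it evenly over $A$, so that every charity $y$ receives more than
$v_{i,y}u$. This would raise her utility. Hence $v_{i,x}u=\delta_s(x)>0$. It
follows that $s_i$ is admissible and that every base with a positive exponent in
$U_i(s_i,\delta_s)$ equals $u$.
\end{proof}

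\lempeak*

\begin{proof}
Collecting the factors of each charity gives
\begin{equation}\label{eq:product}
F(s,\gamma)=\prod_{x\in A}\gamma(x)^{\delta_s(x)}\cdot
\prod_{i\in N}\prod_{x\in A_i}v_{i,x}^{-s_i(x)}
\end{equation}
for every distribution $\gamma$; in particular, $F(s,\delta_s)>0$. Let
$X\coloneqq\{x:\delta_s(x)>0\}$. If $\gamma\ne\delta_s$, then
$\gamma(x)<\delta_s(x)$ for some $x\in X$, as both vectors have the same sum.
Since $z\le e^{z-1}$, with equality only for $z=1$,
\[
\frac{F(s,\gamma)}{F(s,\delta_s)}
=\prod_{x\in X}\left(\frac{\gamma(x)}{\delta_s(x)}\right)^{\delta_s(x)}
<\prod_{x\in X}e^{\gamma(x)-\delta_s(x)}\le1.\qedhere
\]
\end{proof}

\thmmain*

\begin{proof}
\emph{Existence.} By \eqref{eq:product} and the continuity of $z\mapsto z^z$ on
$[0,\infty)$, the function $\Psi$ is continuous. Let $s$ minimize it on $S$, and
suppose that some agent $j$ does not best-respond in $s$. Obtain $r$ from $s$ by
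replacing $s_j$ with a best response. Her utility rises, so
$\delta_r\ne\delta_s$. By Lemma~\ref{lem:bound}, we have $r\in S$ and
$U_j(r_j,\delta_r)=u_j(\delta_r)^{C_j}\le U_j(s_j,\delta_r)$. As the other
strategies are unchanged, this and Lemma~\ref{lem:peak} give
\begin{equation}\label{eq:existence}
\Psi(r)=F(r,\delta_r)\le F(s,\delta_r)<F(s,\delta_s)=\Psi(s),
\end{equation}
contrary to the choice of $s$. So $s$ is an equilibrium.

\emph{Uniqueness and optimality.} Let $s$ be any equilibrium. By
Lemmas~\ref{lem:bound} and~\ref{lem:peak}, we have $s\in S$ and, for every
distribution $\gamma\ne\delta_s$,
\[
W(\gamma)\le F(s,\gamma)<F(s,\delta_s)=W(\delta_s).
\]
Thus, $\delta_s$ is the unique maximizer of $W$, whichever equilibrium $s$ is
chosen.
\end{proof}

\section{Proofs for Section~\ref{sec:dynamics}}\label{app:dynamics}

\lemcompare*

\begin{proof}
We have $U_i(r_i,\delta_r)\le U_i(s_i,\delta_r)$ for every agent $i$: trivially
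if $r_i=s_i$, and by Lemma~\ref{lem:bound} otherwise. Hence
$\Psi(r)\le F(s,\delta_r)$. By Lemma~\ref{lem:peak}, $F(s,\delta_r)\le\Psi(s)$,
with equality only if $\delta_r=\delta_s$.
\end{proof}

\thmdynamics*

\begin{proof}
Once every agent has moved, $s^t\in S$ by Lemma~\ref{lem:bound}. From then on,
$\Psi(s^t)$ is nonincreasing by Lemma~\ref{lem:compare}, so $\Psi$ has the same
value at all accumulation points of $(s^t)$. By Theorem~\ref{thm:main} and the
compactness of $S$, it suffices to show that each accumulation point is an
equilibrium.

Let $s^{t_k}\to p$, let $B$ be the set of agents who best-respond in $p$, and
suppose that $B\ne N$. Let $\tau_k\ge t_k$ be the first round from $t_k$ on in
which an agent outside $B$ moves. Passing to a subsequence, we may assume that
this is always the same agent $j\notin B$, that $s^{\tau_k}\to q$, and that
$s^{\tau_k+1}\to r$. Then $\Psi(p)=\Psi(q)=\Psi(r)$, and we apply
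Lemma~\ref{lem:compare} twice.
\begin{itemize}
\item Only agents in $B$ move in rounds $t_k,\dots,\tau_k-1$, so $p_i=q_i$ for
all $i\notin B$. The agents in $B$ best-respond in $p$. Hence
$\delta_p=\delta_q$.
\item We have $r_i=q_i$ for all $i\ne j$. Agent $j$ best-responds in each
$s^{\tau_k+1}$ and, as $u_j$ is continuous, also in $r$. Hence
$\delta_r=\delta_q$, which forces $r=q$.
\end{itemize}
So $j$ best-responds in $q$. Since $p_j=q_j$ and $\delta_p=\delta_q$, she also
best-responds in $p$, which contradicts $j\notin B$.
\end{proof}

\end{document}
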